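# A counting proof of the Poisson Hypothesis for fragmentation-interaction-aggregation processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Davydov and Taillefumier proved that the replica-mean-field version of a discrete-time fragmentation-interaction-aggregation process preserves pairwise asymptotic independence, and that its arrivals are asymptotically compound Poisson and independent of the states. We give a short elementary proof. We count the ways in which finitely many replicas can receive prescribed messages from distinct senders. This bounds each probability from below. The limiting lower bounds add up to one, so nothing else has to be estimated. The dynamics enters only at the end, as a function applied to the messages.

## 1. The theorem

Write $\mathbb N=\{0,1,\dots\}$ and $[M]=\{1,\dots,M\}$. Fix a number of nodes $K$ and, for $i,j\in[K]$, arbitrary functions
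$$g_{1,i},\ g_{2,i},\ h_{i,j}:\mathbb N\to\mathbb N,\qquad \sigma_i:\mathbb N\to[0,1].$$
The system has $M\ge2$ replicas. A *site* $(n,i)\in[M]\times[K]$ is node $i$ of replica $n$. All limits are taken as $M\to\infty$, and we omit $M$ from the notation.

One step of the dynamics uses three mutually independent families:

- the states $X_{n,i}\in\mathbb N$;
- independent variables $U_{n,i}$, uniform on $[0,1]$;
- independent routing variables $R_{m,j,i}$, for $m\in[M]$ and $j\ne i$, uniform on $[M]\setminus\{m\}$.

The activation indicator of a site is $\varepsilon_{n,i}=\mathbf 1\{U_{n,i}<\sigma_i(X_{n,i})\}$. Put $g_i(x,1)=g_{1,i}(x)$ and $g_i(x,0)=g_{2,i}(x)$. The arrivals and the new states are
$$
A_{n,i}=\sum_{j\ne i}\ \sum_{m:\,R_{m,j,i}=n}\varepsilon_{m,j}\,h_{i,j}(X_{m,j}),
\qquad
Y_{n,i}=g_i(X_{n,i},\varepsilon_{n,i})+A_{n,i}. \tag{1}
$$

**Definition.** For each $M$, let $Z=(Z_{n,i})$ be a random $M\times K$ array with entries in a fixed countable set $S$. We call $Z$ *pairwise asymptotically independent* (PAI), with limit laws $\nu_1,\dots,\nu_K$, if its rows are exchangeable and
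$$
\mathbb P(Z_{n,i}=z,\ Z_{m,j}=z')\to\nu_i(z)\,\nu_j(z')
$$
for all fixed sites $(n,i)\ne(m,j)$ and all $z,z'\in S$.

For $S=\mathbb N$ this is the definition in [1]. It is phrased there with generating functions, which is equivalent by the standard continuity theorem.

Given laws $\mu_1,\dots,\mu_K$ on $\mathbb N$, define laws $\nu_i$ on $\mathbb N\times\{0,1\}$ by
$$
\nu_i(x,1)=\mu_i(x)\sigma_i(x),\qquad \nu_i(x,0)=\mu_i(x)(1-\sigma_i(x)). \tag{2}
$$
Let $\alpha_i$ be the compound Poisson law with generating function
$$
s\mapsto\exp\Big(\sum_{j\ne i}\sum_{x\in\mathbb N}\mu_j(x)\,\sigma_j(x)\,\big(s^{h_{i,j}(x)}-1\big)\Big). \tag{3}
$$

**Theorem 1.** *Suppose that $X$ is PAI with limits $\mu_i$. Fix $r\ge1$, and put $A^{(r)}=(A_{n,i})_{n\le r,\,i\le K}$ and $\alpha=\bigotimes_{n\le r,\,i\le K}\alpha_i$.*

**(a)** *The law of $A^{(r)}$ converges to $\alpha$ in total variation.*

**(b)** *The arrivals are asymptotically independent of the states. For any events $F=F_M$ determined by the states and activations of the first $r$ replicas,*
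$$
\sum_a\big|\mathbb P(F,\ A^{(r)}=a)-\mathbb P(F)\,\alpha(a)\big|\to0 .
$$

**(c)** *The array $Y$ is PAI. Its limit at node $i$ is the law of $g_i(\tilde Z_i)+\tilde A_i$, where $\tilde Z_i\sim\nu_i$ and $\tilde A_i\sim\alpha_i$ are independent.*

By (c), the theorem can be iterated to any finite time. Section 4 shows that (b) even holds for events depending on all $M$ replicas.

## 2. Previous work and what is new

Theorem 1 contains the main theorem of Baccelli, Davydov and Taillefumier [1, Theorem 19] and its symmetric cases [1, Theorems 8 and 14]. Numbering refers to the arXiv version. To my knowledge, theirs is the only previous proof for this class of processes.

That proof first establishes two triangular laws of large numbers (Lemmas 6 and 7) and shows that fragmentation preserves PAI (Lemma 9). It then conditions on the states and activations and averages over the routing. This gives a random generating function, whose logarithm is bounded from above and below. The computation is done three times:

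- for one arrival variable (Lemma 10);
- for two arrival variables, with three cases according to their positions (Lemma 11);
- for two arrival variables together with two states (Lemma 12).

The argument is written for a symmetric neural model and then adapted to the general one.

Cancrini and Posta [2] had used a similar scheme, with characteristic functions and Chebyshev's inequality, for the repeated balls-into-bins process. That model has one node type, unit messages and deterministic activation. They obtained rates in [3]. Davydov [4, 5] proved continuous-time versions of the Poisson Hypothesis by the Chen–Stein method, under exponential moment assumptions.

**The contribution here is the proof.** It makes three simplifications.

1. *We fix the routing and average over the states.* The Poisson weights then come from a deterministic count. No random generating function or random Poisson parameter appears.
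2. *We prove only a lower bound.* We may therefore discard every routing in which two messages come from one replica, or in which an observed replica sends to another. The probability of these routings is never estimated, and there is no case analysis.
3. *We find the law of the messages before applying $g$ and $h$.* One inequality, (5) below, then replaces all three generating-function computations. Fragmentation needs no separate treatment.

The proof also gives more than is stated in [1]. It allows unbounded $h_{i,j}$ and arbitrary $\sigma_i$, treats any finite number of arrival variables jointly, and yields the extensions in Section 4. We do not pursue rates of convergence.

The two auxiliary lemmas are classical, and both are proved below. Lemma 2 is Scheffé's argument [6]. Lemma 3 is the usual second-moment argument for exchangeable variables, as in [7, Proposition 2.2] and [1, Lemma 6]. Looking backwards from a site at its senders is the viewpoint of interaction graphs [8] and local weak convergence [9], but we use no result from those theories.

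## 3. The proof

Events and random variables may depend on $M$ throughout.

### Two short lemmas

**Lemma 2 (lower bounds suffice).** *Let $q$ be a fixed probability law on a countable set, $V$ a random element of that set, and $F$ an event. If $\mathbb P(F,V=v)\ge\mathbb P(F)q(v)-o(1)$ for each $v$, then*
$$
\sum_v\big|\mathbb P(F,\ V=v)-\mathbb P(F)\,q(v)\big|\to0. \tag{4}
$$

*Proof.* The numbers $\delta(v)=\mathbb P(F)q(v)-\mathbb P(F,V=v)$ sum to zero, so $\sum_v|\delta(v)|=2\sum_v\delta(v)^+$. Each $\delta(v)^+$ tends to zero and is at most $q(v)$. Apply dominated convergence. ∎

Taking $F$ to be the sure event shows that convergence of point probabilities to those of a probability law implies convergence in total variation. Such convergence is preserved by applying any fixed function. In particular, the one-site marginals of a PAI array converge to its limit laws.

In Lemma 3 and Proposition 4, $Z$ is any PAI array independent of the routing, with values in a countable set $S$ and limits $\nu_j$. Call an event *$r$-symmetric* if it is determined by $Z$ and is unchanged by permutations of rows $r+1,\dots,M$. Every event determined by the first $r$ rows is $r$-symmetric.

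**Lemma 3 (new rows give independent samples).** *Fix $r$, nodes $j_1,\dots,j_k$ and values $z_1,\dots,z_k\in S$. If $F$ is $r$-symmetric, then*
$$
\mathbb P(F,\ Z_{r+1,j_1}=z_1,\dots,Z_{r+k,j_k}=z_k)=\mathbb P(F)\prod_{l=1}^k\nu_{j_l}(z_l)+o(1).
$$

*Proof.* The event $F\cap\{Z_{r+1,j_1}=z_1\}$ is $(r+1)$-symmetric, so by induction it suffices to treat $k=1$. Put $\eta_m=\mathbf 1\{Z_{m,j_1}=z_1\}-\nu_{j_1}(z_1)$. Then $|\eta_m|\le1$, and PAI gives $\mathbb E[\eta_1\eta_2]\to0$. Let $\bar\eta$ be the average of $\eta_{r+1},\dots,\eta_M$. By exchangeability and Cauchy–Schwarz,
$$
\big(\mathbb E[\mathbf 1_F\,\eta_{r+1}]\big)^2=\big(\mathbb E[\mathbf 1_F\,\bar\eta]\big)^2
\le\mathbb E[\bar\eta^{\,2}]\le\frac1{M-r}+\big|\mathbb E[\eta_1\eta_2]\big|\to0. \qquad∎
$$

### The count

Fix $r$ and put $L=K(K-1)$. A *port* is a triple $p=(n,i,j)$ with $n\le r$ and $j\neq i$. It collects what site $(n,i)$ receives from copies of node $j$. There are $rL$ ports and $ML$ routing variables.

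The *senders* of $p$ are the replicas $m$ with $R_{m,j,i}=n$. The *inbox* $V_p$ is the list of their values $Z_{m,j}$, in increasing order of $m$. The family $V=(V_p)$ takes values in a countable set that does not depend on $M$.

Let $q$ be the law under which the inboxes are independent, and inbox $(n,i,j)$ has a Poisson(1) length and i.i.d. entries of law $\nu_j$.

**Proposition 4.** *With this $V$ and $q$, (4) holds for all $r$-symmetric events $F$.*

*Proof.* Fix a family of lists $v=(v_p)$, with lengths $d_p$ and total length $k$. Enumerate all its entries as $z_1,\dots,z_k$, and let $j_l$ be the sending node of the port containing the $l$-th entry. Then
$$
q(v)=\frac{e^{-rL}}{\prod_p d_p!}\ \prod_{l=1}^k\nu_{j_l}(z_l).
$$

Let $M>r+k+1$. Choose pairwise disjoint sets $I_p\subseteq\{r+1,\dots,M\}$ with $|I_p|=d_p$. There are $(M-r)_k/\prod_p d_p!$ choices, where $(N)_k=N(N-1)\cdots(N-k+1)$.

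For each choice, consider the event that every port $p$ has sender set exactly $I_p$. Different choices give disjoint events. Each event prescribes the values of $k$ routing variables and requires all the others to avoid $[r]$. Its probability is therefore at least
$$(M-1)^{-k}\Big(1-\frac r{M-1}\Big)^{ML}.$$

On this event, $V=v$ says that $k$ specified entries of $Z$ equal $z_1,\dots,z_k$. These entries lie in columns $j_1,\dots,j_k$ and in distinct rows beyond $r$. The array $Z$ is independent of the routing. By exchangeability and the symmetry of $F$, we may take those rows to be $r+1,\dots,r+k$. Summing over the choices gives
$$
\mathbb P(F,\ V=v)\ \ge\ \frac{(M-r)_k}{(M-1)^k}\cdot\frac{\big(1-\frac r{M-1}\big)^{ML}}{\prod_p d_p!}\cdot
\mathbb P(F,\ Z_{r+1,j_1}=z_1,\dots,Z_{r+k,j_k}=z_k). \tag{5}
$$
The first factor tends to $1$ and the second to $e^{-rL}/\prod_p d_p!$. By Lemma 3, the right side is $\mathbb P(F)q(v)+o(1)$. Lemma 2 finishes the proof. ∎

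### Proof of Theorem 1

Take $Z_{n,i}=(X_{n,i},\varepsilon_{n,i})$. This array has exchangeable rows and is independent of the routing. Given $X$, the activations are independent Bernoulli variables with parameters $\sigma_i(X_{n,i})$. Hence $Z$ is PAI with the limits (2). Equation (1) now reads
$$
A_{n,i}=\sum_{j\ne i}\ \sum_{(x,b)\text{ in }V_{n,i,j}}b\,h_{i,j}(x),\qquad Y_{n,i}=g_i(Z_{n,i})+A_{n,i}. \tag{6}
$$

**(a) and (b).** Under $q$, the inner sums in (6) are independent, and each has a Poisson(1) number of i.i.d. terms. So the first formula in (6) maps $q$ to $\alpha$. Applying this map in Proposition 4 gives (b), for every $r$-symmetric $F$. The sure event gives (a).

**(c).** Take distinct sites $(n,i)$ and $(m,j)$, and let $r\ge\max(n,m)$. Proposition 4 with $F=\{Z_{n,i}=z,\ Z_{m,j}=z'\}$ gives
$$
\mathbb P(Z_{n,i}=z,\ Z_{m,j}=z',\ V=v)\to\nu_i(z)\,\nu_j(z')\,q(v).
$$
So the two entries of $Z$ and all the inboxes converge jointly, in total variation, to independent variables. By (6), $Y_{n,i}$ and $Y_{m,j}$ are fixed functions of disjoint groups of these variables. They therefore converge jointly to independent limits with the stated laws.

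Finally, relabelling the replicas, both as sources and as destinations, preserves the law of $(X,U,R)$ and permutes the rows of $Y$. Thus these rows are exchangeable. ∎

## 4. Complements

**Independence from the whole configuration.** Under the hypothesis of Theorem 1,
$$
\sum_a\mathbb E\,\big|\mathbb P(A^{(r)}=a\mid X,U)-\alpha(a)\big|\to0. \tag{7}
$$
In particular, (b) holds for arbitrary events determined by $(X,U)$.

To prove (7), write the conditional probability as $f_a(Z)$, the probability over the routing alone with $Z$ held fixed. Relabelling shows that $f_a$ is unchanged by permutations of the rows beyond $r$. So $F=\{f_a(Z)<\alpha(a)\}$ is $r$-symmetric, and the proof of (b) gives
$$
\mathbb E\big(\alpha(a)-f_a(Z)\big)^+=\mathbb P(F)\alpha(a)-\mathbb P(F,\ A^{(r)}=a)\to0.
$$
This quantity is at most $\alpha(a)$, and the left side of (7) is twice its sum over $a$. Dominated convergence proves (7).

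**Other update rules.** The proof of (c) uses only one property of the dynamics. The new value at a site of type $i$ is a fixed function of that site's entry of $Z$ and its inboxes, and this function ignores the order within each inbox. Every such rule with values in a countable set therefore preserves PAI. This includes signed interactions and non-additive aggregation.

**Trajectories.** Run (1) with fresh independent $U$ and $R$ at each step. At time $t$, let $Z_{n,i}$ consist of the site's states up to time $t$, its earlier arrivals, and its current activation. By the preceding paragraph and induction, the array of histories up to any fixed time is PAI. By Proposition 4, the new arrivals are independent of the site's history in the limit. Thus the arrivals to a site at successive times converge to independent compound Poisson variables.

**The symmetric cases.** If the coefficients do not depend on the nodes, the dynamics also commutes with relabelling the nodes. Exchangeability of nodes and equality of the limit laws are then preserved, which gives [1, Theorem 14]. If moreover $h\equiv1$, then (3) is the Poisson law of mean $(K-1)\sum_x\mu(x)\sigma(x)$, which gives [1, Theorem 8].

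**A note on indices.** In (1) a sender activates according to its own function $\sigma_j$, as in [1, Definition 1]. Accordingly, (3) involves the sender's $\sigma_j$ and $\mu_j$. The replica equation in the arXiv version of [1] prints $\sigma_i$ in this place. That reading is covered too: let $Z_{m,j}$ record $X_{m,j}$ and all $K$ indicators $\mathbf 1\{U_{m,j}<\sigma_l(X_{m,j})\}$, $l\in[K]$. The same proof applies, with $\sigma_i$ in place of $\sigma_j$ in (3).
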